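\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof of the persistence criterion]{A short proof of the persistence criterion for systems of branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider independent branching random walks on $\R^d$ issued from the points of a Poisson process with intensity $e^{-\langle\lambda,u\rangle}du$, where $\lambda$ is a zero of the log-Laplace transform $\varphi$ of the offspring intensity. Kabluchko's criterion asserts that the system is persistent if $\langle\lambda,\nabla\varphi(\lambda)\rangle>0$ and becomes locally extinct if $\langle\lambda,\nabla\varphi(\lambda)\rangle<0$. We give an elementary proof, the same in all dimensions, which rests on Markov's inequality and on a one-step estimate for the Laplace functional. The first assertion needs an $L\log L$ condition which is missing from its original formulation. The same estimate shows that the system becomes locally extinct whenever this condition fails.
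\end{abstract}
\maketitle

\section{Introduction}

\subsection{Persistence criterion}
Let $\chi=\sum_{i=1}^N\delta_{X_i}$ be a finite, possibly empty, point process on $\R^d$ whose intensity measure $J$ satisfies
\begin{equation}\label{eq:phi}
\varphi(t):=\log\int_{\R^d}e^{\langle t,x\rangle}J(dx)<\infty,\qquad t\in\R^d.
\end{equation}
Fix $\lambda\in\R^d$ with $\varphi(\lambda)=0$. At time $0$ we place particles at the points of a Poisson process $\pi_0$ with intensity
$$
e_\lambda(du)=e^{-\langle\lambda,u\rangle}du.
$$
In each generation, a particle at $u$ dies and leaves children at $u+X_1,\ldots,u+X_N$, an independent copy of $\chi$ being used for each particle. Write $\pi_n$ for the point process of the particles alive at time $n$. Every $\pi_n$ has intensity $e_\lambda$ (see~\eqref{eq:tilt} below), and the question is whether this intensity survives in the limit $n\to\infty$. The answer is given in terms of
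$$
\gamma=\langle\lambda,\nabla\varphi(\lambda)\rangle
\qquad\text{and}\qquad
W=\sum_{i=1}^N e^{\langle\lambda,X_i\rangle}.
$$
Note that $\E[W]=1$. Weak convergence of point processes refers to the vague topology.

\begin{theorem}\label{theo:main}
Assume that~\eqref{eq:phi} holds and that $\varphi(\lambda)=0$.
\begin{enumerate}
\item\label{p:1} If $\gamma>0$ and $\E[W\log^+W]<\infty$, then $\pi_n$ converges weakly to a point process with intensity $e_\lambda$ (persistence).
\item\label{p:2} If $\gamma<0$, then $\pi_n$ converges weakly to the empty process (local extinction). In fact, a.s.\ every bounded set is visited by only finitely many generations.
\item\label{p:3} If $\E[W\log^+W]=\infty$, then $\pi_n$ converges weakly to the empty process, whatever the value of $\gamma$.
\end{enumerate}
\end{theorem}

Parts~\ref{p:1} and~\ref{p:2} are Theorem~1 of Kabluchko~\cite{kab}, except that no condition on $W$ is imposed there. (We refer throughout to the preprint~\cite{kab}; we have not examined the hypotheses of the journal version~\cite{kabJAP}.) Without a condition on $W$ the persistence statement is false, as we show next. By Part~\ref{p:3}, our Part~\ref{p:1} covers every case in which that statement is true.

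\subsection{A one-dimensional example}
Let $\P[N=k]=c/(k\log k)^2$ for $k\geq2$, with $c$ chosen so that $\E[N]=1/e$, and put the remaining mass at $0$. Then $\E[N\log^+N]=\infty$. Take $d=1$ and $\chi=N\delta_1$. We have $\varphi(t)=t-1$, so that $\lambda=1$ and $\gamma=1>0$. If $q_n$ is the probability that a given particle has descendants after $n$ generations, then for every bounded Borel set $A$,
$$
\P[\pi_n(A)>0]\leq e_1(A-n)\,q_n=e_1(A)\,e^nq_n.
$$
By a theorem of Heathcote, Seneta and Vere-Jones~\cite{hsv}, a subcritical Galton--Watson process with $\E[N\log^+N]=\infty$ satisfies $q_n=o((\E[N])^n)$. Hence the system becomes locally extinct.

The deterministic motion only serves to make this check independent of Theorem~\ref{theo:main}. If the $N$ children instead make independent centered Gaussian steps of variance $2$, then $\varphi(t)=t^2-1$, and $\lambda=1$ gives $\gamma=2$. Since $\E[W|N]=eN$, Jensen's inequality yields $\E[W\log^+W]=\infty$, and Part~\ref{p:3} applies.

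The gap in~\cite[\S~3.3]{kab} occurs where a Palm integral equal to $\E[f(\chi)\chi(\R^d)]$, for a certain functional $f$, is evaluated as $\E[f(\chi)]\,\E[\chi(\R^d)]$. The former may be infinite under~\eqref{eq:phi}. The missing condition is mild, however. It holds as soon as $N$ has a moment of some order greater than $1$, because for $p>1$,
$$
W^p\leq\sum_{i=1}^N N^{p-1}e^{p\langle\lambda,X_i\rangle}\leq N^{2p-1}+\sum_{i=1}^Ne^{2p\langle\lambda,X_i\rangle}.
$$

\subsection{Earlier work and the idea of the proof}
In~\cite{kab}, persistence is deduced from Kallenberg's criterion~\cite{kal}, in the general form of~\cite{lmw}. One builds a backward tree from the Palm measures of $\chi$ and proves by large deviation estimates that it is locally finite. Local extinction is obtained for $d=1$ from the asymptotics of the maximum of a branching random walk, and for $d\geq2$ by a further projection and covering argument.

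The closest later work known to us is that of Luo~\cite[\S~2.2]{luo}. Using the spine decomposition and time reversal, Luo proves for $d=1$ that the backward tree is locally finite under the same $L\log L$ condition. Combined with Kallenberg's criterion, this gives another route to Part~\ref{p:1}, so what is new in that part is the proof. The condition itself is familiar from Biggins' martingale convergence theorem~\cite{big,lyons}. For binary branching Brownian motion, the intensity of the limit is also computed in~\cite[\S~7.2]{ccsz}, starting from the Laplace functional.

The proof below uses no Palm measures, spines, stability criterion or large deviations. Its idea is as follows. The ancestors, $n$ generations back, of the particles in a bounded set lie in a ball of radius $o(n)$ around $-n\nabla\varphi(\lambda)$; compare~\cite[Proposition~1]{kab}. The density of $e_\lambda$ on this ball is about $e^{\gamma n}$. If $\gamma<0$, the ball is most likely empty. If $\gamma>0$, a single particle in the ball has an exponentially small expected contribution, so the recursion for the Laplace functional is almost linear there. We show that the linearization errors are summable.

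The general strategy is classical. For the study of persistence through Laplace functionals and their monotonicity in time, see~\cite{dawson,wang}. Summing the linearization errors is a spatial version of the generating function approach to the theorem of~\cite{hsv}. Identity~\eqref{eq:tilt} is the usual exponential change of measure and is also used in~\cite[\S~3.4]{kab}.

\section{Proof of Theorem~\ref{theo:main}}

\subsection{Notation}
We write $\mu(g)=\int g\,d\mu$. Let $\chi_n$ be the $n$-th generation descending from one particle at the origin. Its intensity is the convolution power $J^{[n]}$. Fix a continuous function $f\geq0$ with compact support and a number $s\in(0,1]$. For $n\geq0$ put
$$
m_n(u)=\int f(u+x)J^{[n]}(dx),\qquad
v_n(u)=1-\E\left[e^{-s\int f(u+x)\chi_n(dx)}\right],
$$
and let $a_n=a_n(s)=e_\lambda(v_n)$. Since $\pi_0$ is a Poisson process,
\begin{equation}\label{eq:laplace}
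\E[e^{-s\pi_n(f)}]=\E\prod_{u\in\pi_0}(1-v_n(u))=e^{-a_n(s)}.
\end{equation}
Let $C=\sup_y f(y)e^{-\langle\lambda,y\rangle}$. From $1-e^{-z}\leq z$ and $\varphi(\lambda)=0$ we get
\begin{equation}\label{eq:first}
v_n(u)\leq s\,m_n(u)\leq Ce^{\langle\lambda,u\rangle}.
\end{equation}
Let $S_n$ be the random walk with step distribution $e^{\langle\lambda,x\rangle}J(dx)$. Its steps have mean $\nabla\varphi(\lambda)$ and finite moments of all orders, and $S_n$ has the law $e^{\langle\lambda,x\rangle}J^{[n]}(dx)$. The substitution $y=u+x$ gives, for every Borel set $B$,
\begin{equation}\label{eq:tilt}
\int_Bm_n\,de_\lambda=\int f(y)\,\P[y-S_n\in B]\,e_\lambda(dy).
\end{equation}
In particular, $\E[\pi_n(f)]=e_\lambda(m_n)=e_\lambda(f)$ and $a_n\leq s\,e_\lambda(f)$.

Finally, for $n\geq1$ let $B_n$ be the ball of radius $n^{4/5}$ centered at $-n\nabla\varphi(\lambda)$. Then
\begin{equation}\label{eq:ball}
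\langle\lambda,u\rangle=-\gamma n+o(n)\ \text{ uniformly in }u\in B_n,
\qquad e_\lambda(B_n)=e^{\gamma n+o(n)}.
\end{equation}

\subsection{Two lemmas}
\begin{lemma}\label{lem:ball}
The numbers $r_n=\int_{B_n^c}m_n\,de_\lambda$ satisfy $\sum_{n\geq1}r_n<\infty$.
\end{lemma}
\begin{proof}
Recall that $f$ has compact support and that $\E|S_n-\E S_n|^4=O(n^2)$. By~\eqref{eq:tilt} and Markov's inequality we have, for large $n$,
\[
r_n\leq e_\lambda(f)\,\P\left[|S_n-\E S_n|\geq\tfrac12n^{4/5}\right]=O(n^{2-16/5})=O(n^{-6/5}).\qedhere
\]
\end{proof}

For $n\geq1$ define the random function $Z_n(u)=\sum_{i=1}^Nv_{n-1}(u+X_i)$. Replacing $g(u)$ by $g(u+x)$ multiplies $e_\lambda(g)$ by $e^{\langle\lambda,x\rangle}$. Together with~\eqref{eq:first}, this gives
\begin{equation}\label{eq:Z}
e_\lambda(Z_n)=a_{n-1}W,\qquad
\E[Z_n(u)]\leq s\,m_n(u),\qquad
Z_n(u)\leq Ce^{\langle\lambda,u\rangle}W.
\end{equation}

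\begin{lemma}\label{lem:step}
For every $n\geq1$,
$$
\E\int(Z_n-1)^+\,de_\lambda\ \leq\ a_{n-1}-a_n\ \leq\ \E\int Z_n\min(1,Z_n)\,de_\lambda.
$$
\end{lemma}
\begin{proof}
If the numbers $p_i\in[0,1]$ have sum $z$, then
$$
(1-z)^+\leq\prod_i(1-p_i)\leq e^{-z}\leq\min(1,1-z+z^2).
$$
Adding $z-1$, we obtain
$$
(z-1)^+\leq z-\Big(1-\prod_i(1-p_i)\Big)\leq z\min(1,z).
$$
Apply this to $p_i=v_{n-1}(u+X_i)$, so that $z=Z_n(u)$. Conditioning on the first generation shows that $v_n(u)=\E[1-\prod_i(1-p_i)]$. It remains to take expectations, integrate against $e_\lambda$, and note that $\E[e_\lambda(Z_n)]=a_{n-1}$ by~\eqref{eq:Z}.
\end{proof}

By Lemma~\ref{lem:step}, $a_n(s)$ decreases to a limit $a_\infty(s)$. Thus the Laplace functionals~\eqref{eq:laplace} converge for every $f$. A sequence of point processes with a common locally finite intensity is tight, and the Laplace functional determines the law; see~\cite[Chapters~2 and~4]{kalbook}. Hence $\pi_n$ converges weakly to a point process $\Pi$, and
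\begin{equation}\label{eq:limit}
\E[e^{-s\Pi(f)}]=e^{-a_\infty(s)}.
\end{equation}

\subsection{Proof of Part~\ref{p:1} of Theorem~\ref{theo:main}}
By~\eqref{eq:ball} and~\eqref{eq:Z} there is $n_0$, depending neither on $s$ nor on chance, such that $Z_n\leq e^{-\gamma n/2}W$ on $B_n$ for $n\geq n_0$. Split the upper bound of Lemma~\ref{lem:step} into the integrals over $B_n^c$ and $B_n$. Using~\eqref{eq:Z} and $a_{n-1}\leq s\,e_\lambda(f)$, we obtain for $n\geq n_0$,
\begin{equation}\label{eq:loss}
a_{n-1}(s)-a_n(s)\leq s\,b_n,\qquad
b_n:=r_n+e_\lambda(f)\,\E\left[W\min(1,e^{-\gamma n/2}W)\right].
\end{equation}
Counting the terms equal to $1$ and summing the remaining geometric series gives
$$
\sum_{n\geq1}\min(1,e^{-\gamma n/2}W)\leq\frac2\gamma\log^+W+\frac1{1-e^{-\gamma/2}}.
$$
So $\sum_nb_n<\infty$ by Lemma~\ref{lem:ball} and the assumption on $W$. Summing~\eqref{eq:loss} over $n>k$, where $k\geq n_0$, we get
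$$
\frac{a_k(s)}s-\sum_{n>k}b_n\leq\frac{a_\infty(s)}s\leq\frac{a_k(s)}s.
$$
For any random variable $Y\geq0$ we have $-s^{-1}\log\E[e^{-sY}]\to\E[Y]$ as $s\downarrow0$. In view of~\eqref{eq:laplace} and~\eqref{eq:limit}, it follows that
$$
e_\lambda(f)-\sum_{n>k}b_n\leq\E[\Pi(f)]\leq e_\lambda(f).
$$
Letting $k\to\infty$ gives $\E[\Pi(f)]=e_\lambda(f)$. Since $f$ was arbitrary, $\Pi$ has intensity $e_\lambda$.\qed

\subsection{Proof of Part~\ref{p:2} of Theorem~\ref{theo:main}}
Given a ball $A$, choose $f\geq1_A$. A particle at $u$ has a descendant in $A$ after $n$ generations with probability at most $\min(1,m_n(u))$. Hence
$$
\P[\pi_n(A)>0]\leq\int\min(1,m_n)\,de_\lambda\leq e_\lambda(B_n)+r_n.
$$
As $\gamma<0$, the right-hand side is summable by~\eqref{eq:ball} and Lemma~\ref{lem:ball}. The claim follows from the Borel--Cantelli lemma.\qed

\subsection{Proof of Part~\ref{p:3} of Theorem~\ref{theo:main}}
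Take $s=1$. By~\eqref{eq:limit} we must show that $a:=a_\infty(1)$ vanishes for every $f$. By~\eqref{eq:ball} there is $K>0$ such that $e_\lambda(B_n)\leq e^{Kn}$ for all $n\geq1$. Bounding $Z_n$ by $1+(Z_n-1)^+$ on $B_n$, we get from~\eqref{eq:Z} that
$$
aW\leq e_\lambda(Z_n)\leq e^{Kn}+\int(Z_n-1)^+\,de_\lambda+\int_{B_n^c}Z_n\,de_\lambda.
$$
The lower bound of Lemma~\ref{lem:step}, together with~\eqref{eq:Z} and Lemma~\ref{lem:ball}, now yields
$$
\E\sum_{n\geq1}(aW-e^{Kn})^+\leq\sum_{n\geq1}(a_{n-1}-a_n+r_n)<\infty.
$$
In the series on the left, at least $K^{-1}\log^+(aW/2)-1$ terms are greater than or equal to $aW/2$. If $a$ were positive, we would therefore have $\E[W\log^+W]<\infty$, contrary to the assumption. Hence $a=0$.\qed

\end{document}
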